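\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\x}{\times}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Spec}{\mathrm{Spec}}

\numberwithin{equation}{section}

\begin{document}

\title[Leafwise intersection points in the unrestricted case]{A short proof of the existence of leafwise\\ intersection points in the unrestricted case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Kang's theorem on leafwise intersection points for contact hypersurfaces in symplectically aspherical manifolds. The proof uses only the ordinary Floer equation on the sphere and requires neither the Rabinowitz action functional nor Floer homology.
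\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,\lambda)$ be a closed contact hypersurface in a symplectic manifold $(M,\om)$, so that $\lambda$ is a contact form with $d\lambda=\om|_\Sigma$. The characteristic leaf $L_x$ through $x\in\Sigma$ is the orbit of $x$ under the flow $\phi_R^\tau$ of the Reeb vector field $R$. One calls $x$ a \emph{leafwise intersection point} of a map $\phi$ if $\phi(x)\in L_x$. When $\lambda$ extends to a global primitive of $\om$ (restricted contact type), the action of an orbit controls the time it spends along the leaves, and this is the basis of the usual existence proofs. Kang \cite{Ka1} showed that such an extension is unnecessary for Hamiltonians supported in a collar of $\Sigma$. The purpose of this note is to give a simpler proof of his result.

We write $S=\Sigma\x(0,\infty)$ for the symplectization, with symplectic form $d\alpha$, where $\alpha=r\lambda$. We identify $\Sigma$ with $\Sigma\x\{1\}$, and a neighborhood of $\Sigma$ in $M$ with a neighborhood of $\Sigma$ in $S$. Hamiltonian vector fields are defined by $i_{X_F}\om=-dF_t$, and $\phi_F$ is the time-one map. The Hofer norm of $F$ is
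\[
\|F\|=\int_0^1(\max F_t-\min F_t)\,dt .
\]
In \cite{Ka1} the coordinate $r$ is shifted by $1$ and $X_F$ has the opposite sign. Neither affects the statements.

\begin{Def}
Let $\wp(\Sigma,\lambda)\in(0,\infty]$ be the infimum of the periods of those closed Reeb orbits, simple or not, which are contractible in $M$.
\end{Def}

\begin{Def}
A symplectic manifold is \emph{symplectically aspherical} if $\om$ vanishes on $\pi_2$. It is \emph{convex at infinity} if, outside a compact set, it is the positive end of the symplectization of a closed contact manifold.
\end{Def}

\noindent\textbf{Theorem A.} \emph{Let $(M,\om)$ be symplectically aspherical and either closed or convex at infinity, and let $(\Sigma,\lambda)$ be a closed contact hypersurface in $M$. Let $F\in C^\infty(S^1\x S)$ be such that every $F_t$ is locally constant outside $\Sigma\x[\rho_1,\rho_2]$, where $0<\rho_1<1<\rho_2$. If $\|F\|\leq\wp(\Sigma,\lambda)$, then $\phi_F$ has a leafwise intersection point.}

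\begin{Rmk}
Theorem A of \cite{Ka1} is the case where $\Sigma\x[\rho_1,\rho_2]$ lies in a collar embedded in $M$, so that $\phi_F$ can be regarded as a diffeomorphism of $M$. As in that paper, $\Sigma$ need not separate $M$, nothing is assumed about $c_1(M)$, and the equality $\|F\|=\wp(\Sigma,\lambda)$ is allowed.
\end{Rmk}

The second theorem of \cite{Ka1} concerns special Hamiltonians and the Liouville vector field $Y=r\p_r$. It turns out to be elementary, and its hypothesis on the Hofer norm can be dropped.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $(\Sigma,\lambda)$ be a closed contact manifold and $F\in C^\infty(S^1\x S)$. If $X_F$ has compact support and lies everywhere in the span of $R$ and $Y$, then $\phi_F$ has a leafwise intersection point.}

\subsection{Idea of the proofs}
Replace $F$ by a nonnegative Hamiltonian $G$, and let $H$ be a thin bump function of $r$ around $\Sigma$ whose height is slightly below $\wp(\Sigma,\lambda)$. We look for a periodic orbit of some $G+\theta H$, $\theta\in[0,1]$, which passes through the bump and has bounded action. Such an orbit is produced by a Floer sphere along which $H$ is switched on slowly (Proposition \ref{prop:cross}). As the bump gets thinner, these orbits converge to a leafwise intersection.

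In the unrestricted case, the action computed with a capping disc differs from the action computed with $\alpha$. The difference depends only on a free homotopy class in $\Sigma$, and it is multiplied by $\nu$ when the filling of $\Sigma$ is scaled by $\nu$. The main observation is that one can fix $G$ and $H$ \emph{first}. Then only finitely many homotopy classes occur, and a small $\nu$ makes the difference negligible. It therefore never has to be estimated along gradient flow lines.

\subsection{History and related results}
The subject goes back to Moser \cite{M} and Banyaga \cite{B}, who treated $C^1$-small maps. Conditions on the Hofer norm were introduced by Hofer \cite{H} in $\R^{2n}$; see also Ekeland--Hofer \cite{EH} and, for subcritical Stein manifolds, Ginzburg \cite{Gi}. For restricted contact type, the threshold $\wp(\Sigma,\lambda)$ was obtained by Albers--Frauenfelder \cite{AF} with the Rabinowitz action functional, and by G\"urel \cite{Gu2} with the action selector of \cite{Gu1}.

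Kang's proof of Theorem A compares two Rabinowitz functionals along flow lines, as in \cite{CFP}. It then bounds the Lagrange multiplier, analyzes breaking, rescales the filling, and doubles $\Sigma$ to remove the separation hypothesis. A variant for coisotropic submanifolds, again using the Rabinowitz functional, appears in \cite{Ka2}. Of these steps we keep only the rescaling, which is Step 2 in the proof of Theorem A in \cite{Ka1}.

The closest argument to ours is G\"urel's \cite{Gu2}. The family $G+\theta H$, the use of the smallness of the action spectrum, and the final limit are taken from there. Proposition \ref{prop:cross} replaces her action selector. Its proof combines the slow homotopies familiar from the invariance of filtered Floer homology with Gromov's existence argument \cite{Gr}. That the latter can replace Floer homology is the theme of \cite[\S6.4]{HZ} and of Abbondandolo--Haug--Schlenk \cite{AHS}. The filling we use for nonseparating $\Sigma$ is that of Albers--Bramham--Wendl \cite{ABW}.

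\section{Preliminaries}\label{sec:prelim}

We call a symplectic manifold $(P,\om)$ \emph{tame} if it has a compatible almost complex structure $J$ for which the metric $\om(\cdot,J\cdot)$ is complete, with bounded curvature and positive injectivity radius. We fix such a $J$ and recall the monotonicity lemma.

\begin{Lemma}[{\cite[\S4.3]{Si}}]\label{lem:mono}
Let $P$ be tame. There are $\rho_0,C_0>0$ with the following property. Let $u$ be a smooth map from a compact connected Riemann surface $Z$ to $P$, and let $B$ be an open ball of radius $\rho\le\rho_0$ centered on $u(Z)$. Suppose that $u(Z)\not\subset B$, that $u(\p Z)\cap\overline B=\emptyset$, and that $u$ is $J$-holomorphic on $u^{-1}(B)$. Then $\int_{u^{-1}(B)}u^*\om\geq C_0\rho^2$.
\end{Lemma}

Now let $M$ and $\Sigma$ be as in Theorem A, with $\Sigma$ connected. Cutting $M$ along $\Sigma$ gives a manifold $V$ with two boundary components: $\Sigma_+$, adjacent to $\{r<1\}$, and $\Sigma_-$, adjacent to $\{r>1\}$. Take copies $V_0,V_1,\dots$ of $V$ and glue $\Sigma_-\subset V_k$ to $\Sigma_+\subset V_{k+1}$ for all $k\geq0$. Let $W$ be the component containing $\Sigma_+\subset V_0$. (If $\Sigma$ separates $M$, this is just one side of $\Sigma$.) Then $\p W=\Sigma$, and the natural map $W\to M$ is a local symplectomorphism. For $\nu>0$ put
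\[
P_\nu:=(W,\nu\om)\ \cup_{\p W=\Sigma\x\{\nu\}}\ \big(\Sigma\x[\nu,\infty),d\alpha\big).
\]
The two forms fit together because $\nu\om=d(\nu r\lambda)$ near $\p W$.

The manifold $P_\nu$ deformation retracts onto $W$, which maps to $M$. Hence $P_\nu$ is symplectically aspherical. Also, if a loop in $\Sigma\x[\nu,\infty)$ is contractible in $P_\nu$, then its projection to $\Sigma$ is contractible in $W$ and in $M$.

Moreover $P_\nu$ is tame. Indeed, take a compatible $J$ on $M$ which is invariant under the Liouville flow near $\Sigma$ and at infinity. Lift it to $W$ and extend it invariantly over $\Sigma\x[\nu,\infty)$. The resulting metric is complete and, up to the factor $\nu$, it is uniformly locally isometric to $M$ or to the end of a cone over $\Sigma$.

For a loop $\gamma$ in $\Sigma$ bounding a disc $\bar\gamma$ in $W$, define
\[
\delta(\gamma):=\int_{\bar\gamma}\om-\int_\gamma\lambda .
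\]
By asphericity and Stokes' theorem, $\delta(\gamma)$ depends only on the free homotopy class of $\gamma$ in $\Sigma$.

\begin{Lemma}\label{lem:defect}
For every $L$ there is a constant $D$, independent of $\nu$, with the following property. Let $v$ be a loop in $\Sigma\x[\nu,\infty)$ which bounds a disc in $P_\nu$, and suppose that its projection $\gamma$ to $\Sigma$ has length at most $L$. Then the symplectic area of the disc differs from $\int_v\alpha$ by at most $\nu D$.
\end{Lemma}

\begin{proof}
By asphericity we may use the disc formed by $\bar\gamma\subset W$ and the radial cylinder from $\gamma\x\{\nu\}$ to $v$. Its area is
\[
\nu\int_{\bar\gamma}\om+\int_v\alpha-\nu\int_\gamma\lambda=\int_v\alpha+\nu\,\delta(\gamma).
\]
By the Arzel\`a--Ascoli theorem, the loops of length at most $L$ in $\Sigma$ represent finitely many free homotopy classes. So $\delta$ is bounded on them.
\end{proof}

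\section{The Hamiltonian action functional}

In this section $(P,\om)$ is any tame, symplectically aspherical manifold, and all Hamiltonians have compact support. We write $\|K\|_+=\int_0^1\max K_t\,dt$.

\subsection{Critical points}
The action of a loop $v$ bounding a disc $\bar v$ is
\[
\A_K(v):=-\int_{\bar v}\om+\int_0^1K_t(v(t))\,dt .
\]
Its $L^2$-gradient is $J(\dot v-X_K(v))$, so the critical points are the contractible $1$-periodic orbits of $K$. We denote the set of critical values by $\Spec(K)$. The next two facts are standard; see \cite{HZ,Sch}.

\begin{Lemma}\label{lem:sard}
$\Spec(K)$ has measure zero.
\end{Lemma}

\begin{proof}
For $y$ near the starting point of a contractible $1$-periodic orbit, let $\gamma_y$ be the segment from $y$ to $\phi_K^{-1}(y)$ in a chart, parametrized so as to be constant near its ends. The loops $v_y(t)=\phi_K^t(\gamma_y(t))$ include all nearby orbits, and these are critical points of the smooth function $y\mapsto\A_K(v_y)$. Apply Sard's theorem in countably many charts.
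\end{proof}

\begin{Lemma}\label{lem:PS}
Let $K^k\to K$ in $C^1$, and let $v_k$ be contractible loops in a fixed compact set with $\|\dot v_k-X_{K^k}(v_k)\|_{L^2}\to0$. Then a subsequence converges uniformly to a critical point $v$ of $\A_K$, and along it $\A_{K^k}(v_k)\to\A_K(v)$.
\end{Lemma}

\begin{proof}
The $\dot v_k$ are bounded in $L^2$, so a subsequence converges uniformly to a loop $v$. Then $\dot v_k\to X_K(v)$ in $L^2$. Hence $v$ is an orbit and the convergence holds in $W^{1,2}$, where the action is continuous.
\end{proof}

\subsection{Gradient flow lines}
Let $K=(K_s)_{s\in\R}\in C_c^\infty(\R\x S^1\x P)$. A \emph{Floer sphere} is a smooth map $u$ from $S^2=(\R\x S^1)\cup\{\pm\infty\}$ to $P$ such that
\[
\p_su+J\big(\p_tu-X_{K_s}(u)\big)=0\quad\text{on }\R\x S^1 .
\]
Its energy is $E(u)=\int_\R\|\p_su\|^2_{L^2(S^1)}\,ds$. The function $a(s):=\A_{K_s}(u(s,\cdot))$ satisfies
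\begin{equation}\label{eq:energy}
a'(s)=-\|\p_su\|_{L^2(S^1)}^2+\int_0^1(\p_sK_s)(t,u(s,t))\,dt,\qquad a(\pm\infty)=0 .
\end{equation}
The following is Gromov's existence theorem \cite{Gr}. We recall the proof because $P$ may be noncompact.

\begin{Thm}\label{thm:gromov}
For every $K$ and every $p\in P$ there is a Floer sphere with $u(+\infty)=p$. If a compact set $N$ contains $p$ and the supports of all $K_s$, then any such sphere lies in a compact set which depends only on $N$ and on an upper bound for $E(u)$.
\end{Thm}

\begin{proof}
If $u$ reaches distance $2k\rho_0$ from $N$, then it passes through the centers of $k$ disjoint balls of radius $\rho_0$ outside $N$, where it is $J$-holomorphic. Lemma \ref{lem:mono} gives $kC_0\rho_0^2\le E(u)$. This proves the second assertion.

Consider the pairs $(\mu,u)$ where $\mu\in[0,1]$ and $u$ is a null-homotopic Floer sphere for $\mu K$ with $u(+\infty)=p$. By \eqref{eq:energy} their energies are bounded, so their images lie in one compact set. Asphericity excludes bubbling, so the set of pairs is compact. It is the zero set of a Fredholm section of index one, and for $\mu=0$ the only zero is the constant map, which is regular. If there were no zero with $\mu=1$, a small perturbation of the section would give a compact one-manifold with exactly one boundary point, which is impossible. For the Fredholm setting see \cite[\S6.4 and Appendix 4]{HZ} or the proof of \cite[Proposition 2.2]{AHS}.
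\end{proof}

\begin{Prop}\label{prop:cross}
Let $G,H\in C_c^\infty(S^1\x P)$ be nonnegative, let $c>\|G\|_+$, and let $U\subset P$ be a nonempty open set on which $X_H$ vanishes for all $t$. Assume that every critical point of $\A_H$ with action in $[0,c]$ has action $0$ and does not meet $U$. Then $c\in\Spec(G+\theta H)$ for some $\theta\in[0,1]$.
\end{Prop}

\begin{proof}
Fix a ball $B$ of radius $\rho\le\rho_0$ with $\overline B\subset U$, and let $p$ be its center. Fix a smooth nondecreasing function $\beta$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For integers $T\geq1$ set
\[
K_s:=\beta(s+1)\,\beta(T+1-s)\,G+\beta(s/T)\,\beta(2T+2-s)\,H .
\]
Thus $K_s$ moves as follows, the second and fourth stages having length $T$:
\[
0\ \xrightarrow{\ [-1,0]\ }\ G\ \xrightarrow{\ [0,T]\ }\ G+H\ \xrightarrow{\ [T,T+1]\ }\ H\ \xrightarrow{\ [T+1,2T+1]\ }\ H\ \xrightarrow{\ [2T+1,2T+2]\ }\ 0 .
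\]
Let $u_T$ be a Floer sphere with $u_T(+\infty)=p$, and let $a_T$ be its action function. Only the first two stages increase $K_s$, so \eqref{eq:energy} gives
\[
E(u_T)\le\|G\|_++\|H\|_+\qquad\text{and}\qquad a_T(0)\le\|G\|_+<c .
\]
In particular all $u_T$ lie in one compact set.

Suppose that $a_T$ takes the value $c$ on $[0,T]$ for infinitely many $T$. At the first such time $s_T$ we have $a_T'(s_T)\geq0$. By \eqref{eq:energy},
\[
\|\p_su_T(s_T,\cdot)\|_{L^2}^2\le\frac{\max\beta'}{T}\,\|H\|_+\longrightarrow0 .
\]
Pass to a subsequence with $\beta(s_T/T)\to\theta$. Lemma \ref{lem:PS} then gives a critical point of $\A_{G+\theta H}$ with action $c$, as required.

Otherwise $a_T(T)<c$ for all large $T$, and we derive a contradiction. For $s\geq T$ we have $\p_sK_s\le0$, so \eqref{eq:energy} yields
\begin{equation}\label{eq:tail}
0\le\int_s^\infty\|\p_su_T\|_{L^2}^2\le a_T(s)<c\qquad(s\geq T).
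\end{equation}
Hence there is $s_T\in[T+1,2T+1]$ with $\|\p_su_T(s_T,\cdot)\|^2_{L^2}\le c/T$. By Lemma \ref{lem:PS}, a subsequence of the loops $u_T(s_T,\cdot)$ converges to a critical point of $\A_H$ with action in $[0,c]$. By hypothesis, along this subsequence $a_T(s_T)\to0$ and the loops eventually avoid $\overline B$.

For $s\geq s_T$ the Hamiltonian $K_s$ is a multiple of $H$. So the disc $u_T|_{\{s\geq s_T\}}$ is $J$-holomorphic on the preimage of $B$. It passes through $p$, and its boundary lies outside $\overline B$. Lemma \ref{lem:mono} and \eqref{eq:tail} give $a_T(s_T)\geq C_0\rho^2$, which contradicts $a_T(s_T)\to0$.
\end{proof}

\section{Proof of Theorem A}

Passing to a component of $\Sigma$ neither increases $\|F\|$ nor decreases $\wp$, so we assume that $\Sigma$ is connected. We also assume $e:=\|F\|>0$, since otherwise $\phi_F$ is the identity. Fix $0<\eps<\frac13$ with $[1-\eps,1+\eps]\subset(\rho_1,\rho_2)$, and put
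\[
m:=(1-2\eps)e,\qquad C_F:=\int_0^1\max_S|\alpha(X_{F_t})|\,dt .
\]
In the first three steps we find $y\in\Sigma\x(1-\eps,1+\eps)$ and $\tau\in\R$ with
\begin{equation}\label{eq:approx}
\phi_R^\tau\big(\phi_{(1-3\eps)F}(y)\big)=y,\qquad(1-\eps)|\tau|\le2e+C_F .
\end{equation}
Here $\phi_R^\tau$ acts on the first factor of $S$.

\medskip
\noindent\textbf{Step 1.} \emph{Choice of the Hamiltonians.}
Choose a smooth function $b:S^1\to\R$ with $\min F_t-\eps e\le b(t)\le\min F_t$. Choose a compactly supported cutoff $f:(0,\infty)\to[0,1]$ equal to $1$ near $[\rho_1,\rho_2]$. Let $G$ be obtained from
\[
(1-3\eps)\,f(r)\,\big(F_t-b(t)\big)
\]
by a monotone reparametrization of time, so that $G_t=0$ for $t\in[\frac12,1]$. Then $G\geq0$ has compact support in $S$, and
\[
\|G\|_+\le(1-3\eps)(1+\eps)e<m .
\]
The set $\Sigma\x[\rho_1,\rho_2]$ is invariant under the flow of $F$. On it, the flow of $G$ is a reparametrization of the flow of $(1-3\eps)F$, with the same time-one map.

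Next choose $h:(0,\infty)\to[0,m]$ which is supported in $(1-\eps,1+\eps)$, equals $m$ near $1$, and has no critical values other than $0$ and $m$. Choose $\chi\geq0$ supported in $(\frac12,1)$ with $\int\chi=1$. Set $H:=\chi(t)h(r)$, so that $X_H=\chi(t)h'(r)R$.

\medskip
\noindent\textbf{Step 2.} \emph{Choice of the filling.}
Let $K$ be $H$ or one of the Hamiltonians $G+\theta H$, $\theta\in[0,1]$. The projections to $\Sigma$ of the $1$-periodic orbits of all these $K$ have length at most some $L$. Take $D$ from Lemma \ref{lem:defect}. Now choose $\nu>0$ so small that $\nu D<\eps e$ and that $G$ and $H$ are supported in $\Sigma\x(\nu,\infty)$. Extend $G$ and $H$ by zero to $P_\nu$.

A critical point $v$ of $\A_K$ in $P_\nu$ is either a constant loop in $W$ of action $0$, or it lies in $\Sigma\x(\nu,\infty)$ and satisfies
\begin{equation}\label{eq:almost}
\Big|\A_K(v)-\int_0^1\big(K_t-\alpha(X_{K_t})\big)(v(t))\,dt\Big|<\eps e .
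\end{equation}
By Lemma \ref{lem:sard} we can pick $c\notin\Spec(G)$ with $\|G\|_+<c<m$.

\medskip
\noindent\textbf{Step 3.} \emph{Proof of \eqref{eq:approx}.}
We check the hypothesis of Proposition \ref{prop:cross}, with $U$ the interior of $\{h(r)=m\}$. The constant orbits of $H$ have action $0$ or $m$, and those in $U$ have action $m>c$. A nonconstant contractible orbit lies on a level $r>1-\eps$. It projects to a closed Reeb orbit of period $|h'(r)|$, traversed forwards or backwards, which is contractible in $M$. Hence
\[
|rh'(r)|>(1-\eps)\,\wp(\Sigma,\lambda)\geq(1-\eps)e=m+\eps e .
\]
By \eqref{eq:almost}, its action is within $\eps e$ of $h(r)-rh'(r)$. Since $h(r)\in[0,m]$, the action lies outside $[0,m]$. So the hypothesis holds.

We obtain $\theta\in[0,1]$ and a critical point $v$ of $\A_{G+\theta H}$ with action $c$. It follows $G$ on $[0,\frac12]$ and $\theta H$ on $[\frac12,1]$. If $y:=v(0)=v(1)$ were outside the support of $H$, then $v$ would be an orbit of $G$ with action $c$, contrary to the choice of $c$. Thus $y$ lies on a level $r\in(1-\eps,1+\eps)$, and
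\[
\phi_R^\tau(\phi_G(y))=y\qquad\text{with }\tau:=\theta h'(r).
\]
This is the first half of \eqref{eq:approx}. For this orbit, \eqref{eq:almost} reads
\[
\Big|c-\theta h(r)+r\tau-\int_0^{1/2}G_t(v)\,dt+\int_0^{1/2}\alpha(X_{G_t})(v)\,dt\Big|<\eps e .
\]
The numbers $c$, $\theta h(r)$ and $\int G_t(v)\,dt$ lie in $[0,m]$. The last integral has absolute value at most $C_F$, because $v$ stays in $\Sigma\x[\rho_1,\rho_2]$. Therefore $r|\tau|\le2m+\eps e+C_F\le2e+C_F$, which is the second half.

\medskip
\noindent\textbf{Step 4.} \emph{The limit.}
Let $\eps\to0$. By \eqref{eq:approx}, a subsequence of the pairs $(y,\tau)$ converges to some $(x,\tau_0)\in\Sigma\x\R$, and $\phi_R^{\tau_0}(\phi_F(x))=x$. Hence $\phi_F(x)\in L_x$. \qed

\section{Proof of Theorem B}

Again we may take $\Sigma$ connected. Write $X_{F_t}=a_tR+b_tY$. Since $i_Rd\alpha=-dr$ and $i_Yd\alpha=\alpha$, we have $d(F_t|_\Sigma)=-b_t\lambda$ on $\Sigma$. Differentiating and restricting to $\ker\lambda$ gives $b_t\,d\lambda|_{\ker\lambda}=0$.

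If $\dim\Sigma\geq3$, this forces $b_t=0$ on $\Sigma$. Then $X_F$ is tangent to the leaves, and every point of $\Sigma$ is a leafwise intersection point.

If $\dim\Sigma=1$, then $\Sigma$ is a single leaf. The map $\phi_F$ preserves area and is the identity near both ends of the cylinder $S$. So the annulus below $\phi_F(\Sigma)$ and the annulus below $\Sigma$ have the same finite area, and neither can properly contain the closure of the other. Hence $\phi_F(\Sigma)$ meets $\Sigma$. \qed

\end{document}
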